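\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mob}{M\"obius }
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}

\title{Strongly zero permutations and the principal \mob function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation $\phi$ is strongly zero if $\mu[1,\pi]=0$ whenever $\pi$ has an interval order-isomorphic to $\phi$. We show that the proportion of permutations of length $n$ that are strongly zero tends to $(1-1/\e)^2$. This value was previously known only as a lower bound.

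The proof uses a finite criterion, both necessary and sufficient, for a collection of intervals to force $\mu[1,\pi]=0$. In particular, we characterise the strongly zero permutations.

We also bound the number of zeros from above, by showing that at least $(n-O(\sqrt n))!$ permutations of length $n$ have $\mu[1,\pi]=\pm1$.
\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{contains} a permutation $\sigma$, written $\sigma\le\pi$, when some entries of $\pi$, read from left to right, have the same relative order as $\sigma$. For instance, the entries $3,5,2,4$ show that $2413\le351624$. Containment partially orders the non-empty permutations. The \mob function of this poset vanishes when $\sigma\not\le\pi$, and is otherwise determined by either of the identities
\begin{equation}\label{eq-mob}
\sum_{\nu\in[\sigma,\pi]}\mu[\sigma,\nu]=\ind{\sigma=\pi},
\qquad
\sum_{\nu\in[\sigma,\pi]}\mu[\nu,\pi]=\ind{\sigma=\pi}.
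\end{equation}
Here $[\sigma,\pi]=\{\nu:\sigma\le\nu\le\pi\}$, and $\ind{\cdot}$ is $1$ if its argument is true and $0$ if not.

Our subject is the \emph{principal \mob function} $\mu[\pi]=\mu[1,\pi]$. A permutation $\phi$ is \emph{strongly zero}, or an \emph{annihilator}, if $\mu[\pi]=0$ for every $\pi$ with an interval order-isomorphic to $\phi$. Among the permutations of length $n$, let $Z(n)$ be the proportion with $\mu[\pi]=0$, and $Z_{sz}(n)$ the proportion that are strongly zero.

We determine exactly which collections of intervals force $\mu[\pi]=0$ (Theorem~\ref{thm-main}). From this we deduce that $Z_{sz}(n)\to(1-1/\e)^2$ (Theorem~\ref{thm-density}). We also prove that $Z(n)\le1-n^{-O(\sqrt n)}$ (Theorem~\ref{thm-nonzero}). We conjecture that $Z(n)$ has the same limit as $Z_{sz}(n)$, but we do not prove this.

Wilf~\cite{Wilf} proposed the study of this \mob function, and Sagan and Vatter~\cite{SV} computed it for layered permutations. Steingr\'{\i}msson and Tenner~\cite{ST} showed that $\mu[\sigma,\pi]=0$ if some non-trivial interval of $\pi$ misses every copy of $\sigma$. Burstein, Jel\'{\i}nek, Jel\'{\i}nkov\'a and Steingr\'{\i}msson~\cite{BJJS} gave recurrences for decomposable permutations. Smith~\cite{Smith} proved that $123$ and $321$ are strongly zero.

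Brignall and Marchant~\cite{BM} showed that the intervals $12$ and $21$ together force $\mu[\pi]=0$, and deduced that $Z_{sz}(n)\ge0.3995$ for large $n$. They also gave a recursive sufficient condition for a permutation to be strongly zero.

Brignall, Jel\'{\i}nek, Kyn\v{c}l and Marchant~\cite{BJKM} expanded that paper, and obtained $\liminf Z_{sz}(n)\ge(1-1/\e)^2$. They proved that every $\alpha\oplus1\oplus\beta$ is strongly zero. They also found three further strongly zero permutations and four further pairs of intervals that force a zero, and left the classification open. Theorem~\ref{thm-main} completes this classification. Its main new ingredient is a construction of permutations with prescribed intervals and $\mu[\pi]\ne0$.

Jel\'{\i}nek, Kantor, Kyn\v{c}l and Tancer~\cite{JKKT} and Marchant~\cite{Mar} constructed permutations on which $|\mu[\pi]|$ grows quadratically and exponentially, respectively. We know of no earlier proof that superexponentially many permutations have $\mu[\pi]\neq0$.

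\section{Definitions and notation}

We identify a permutation with its plot, and with any order-isomorphic set of points in the plane. The permutation formed by a set of points is its \emph{pattern}. We write $S+z$ and $S-z$ for the result of adding or deleting a point. We say that $\pi$ \emph{covers} $\sigma$ if $\sigma\le\pi$ and $|\sigma|=|\pi|-1$, and that $\pi$ is \emph{non-zero} if $\mu[\pi]\ne0$.

An \emph{interval} of $\pi$ is a non-empty set of points that is contiguous in both position and value. We write $I(\pi)$ for the set of patterns of intervals of $\pi$. As an example,
\[
I(4231)=\{1,12,231,312,4231\}.
\]
An interval with pattern $12$ is an \emph{up-adjacency}, and one with pattern $21$ is a \emph{down-adjacency}. A permutation with both has \emph{opposing adjacencies}. We call $\pi$ \emph{simple} if $I(\pi)=\{1,\pi\}$.

The \emph{inflation} $\gamma[\beta_1,\dots,\beta_k]$ replaces the $i$-th point of $\gamma$ by an interval, or \emph{block}, with pattern $\beta_i$. When only the point $a$ is inflated, we write $\gamma_a[\beta]$. The direct sum is $\alpha\oplus\beta=12[\alpha,\beta]$, the skew sum is $\alpha\ominus\beta=21[\alpha,\beta]$, and $\alpha^k$ is the direct sum of $k$ copies of $\alpha$. We often use the following observation. In a copy of $\nu$ inside an inflation, the points lying in a given block, if there are any, form an interval of $\nu$.

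A \emph{rooted permutation} $\eta$ has one distinguished point, and $\eta[\tau]$ denotes the unrooted permutation obtained by inflating the root by $\tau$. We write $\theta\preceq\eta$ if $\eta$ has a copy of $\theta$ in which the roots agree. The symbol $\le$ always ignores roots. The least element under $\preceq$ is the single point $\bullet$, and the \mob function of $\preceq$ is written $\mu^\bullet$.

We call $\phi$ a \emph{join} of $\psi_1$ and $\psi_2$ if $\phi$ contains both, and no $\phi'<\phi$ does. Joins are not unique: $2413$, $3142$ and $4231$ are all joins of $231$ and $312$. The \emph{span} $\spn{\beta}$ is the smallest set that includes $I(\beta)$ and contains every join of any two of its members.

We use three known results.

\begin{theorem}[Brignall and Marchant~\cite{BM}; Brignall et al.~\cite{BJKM}]\label{thm-known}
If $\pi$ has opposing adjacencies, or an interval of the form $\alpha\oplus1\oplus\beta$ or $\alpha\ominus1\ominus\beta$ with $\alpha,\beta$ non-empty, then $\mu[\pi]=0$.
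\end{theorem}

\begin{theorem}[{Burstein et al.~\cite[Propositions 1 and 2]{BJJS}}]\label{thm-sum}
Let $\sigma$ be sum indecomposable, for instance $\sigma=1$. If $\alpha\neq1$ is sum indecomposable and $k\ge1$, then
\[
\mu[\sigma,\alpha^k]=-\mu[\sigma,1\oplus\alpha^k]=-\mu[\sigma,\alpha^k\oplus1]=\mu[\sigma,1\oplus\alpha^k\oplus1]=\mu[\sigma,\alpha].
\]
Every other sum decomposable $\pi$ of length at least three has $\mu[\sigma,\pi]=0$. The same holds for skew sums.
\end{theorem}

\begin{theorem}[Albert and Atkinson~\cite{AA}; Albert, Atkinson and Klazar~\cite{AAK}]\label{thm-simple}
A permutation $\pi\ne1$ that is neither sum nor skew decomposable is, in a unique way, an inflation of a simple permutation of length at least four, and each proper interval of $\pi$ lies in a block. There are $(1+o(1))\,n!/\e^2$ simple permutations of length $n$.
\end{theorem}

\section{Permutations containing specified intervals}

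In this section we characterise the collections of intervals that force a zero. A finite non-empty set $F$ of permutations is \emph{annihilating} if no non-zero $\pi$ has $F\subseteq I(\pi)$. Thus $\phi$ is strongly zero exactly when $\{\phi\}$ is annihilating. Requiring the intervals to be disjoint, as in~\cite{BJKM}, gives the same notion. Indeed, by Theorem~\ref{thm-sum} any non-zero $\pi\ne1$ can be repeated in a direct or skew sum without changing its \mob value.

The \emph{seeds over} a permutation $\alpha$ are $\alpha$ itself, $1\oplus\alpha\oplus1$ if $\alpha\ne1$ is sum indecomposable, and $1\ominus\alpha\ominus1$ if $\alpha\ne1$ is skew indecomposable. Each seed has principal \mob function value $\mu[\alpha]$. Our main theorem is:

\begin{theorem}\label{thm-main}
A finite non-empty set $F$ fails to be annihilating if and only if $F\subseteq\spn{\beta}$, where $\beta$ is a seed over some non-zero permutation contained in a member of $F$.
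\end{theorem}

A member $\phi$ of $\spn\beta$ is generated by those members of $I(\beta)$ that are contained in $\phi$. We refer to this fact as \emph{locality}. In particular, if those members form a chain, then $\phi\in I(\beta)$. By locality, the criterion is a finite computation on the patterns of the members of $F$.

As an example, for $F=\{12,21\}$ the seeds are $1$, $12$, $4231$, $21$ and $1324$. None of these has opposing adjacencies, so $F$ is annihilating.

\subsection{Necessity}

We begin with some properties of spans.

\begin{lemma}\label{lem-span}
Let $\beta$ and $\phi$ be permutations.
\begin{enumerate}
\item[(i)] Among the members of $\spn\beta$ contained in $\phi$ there is a greatest, $\kappa(\phi)$.
\item[(ii)] If $\phi$ covers some $\psi\in\spn\beta$, and contains a member of $\spn\beta$ that $\psi$ does not, then $\phi\in\spn\beta$.
\item[(iii)] If $\phi\in\spn\beta$, then $\spn\phi\subseteq\spn\beta$.
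\end{enumerate}
\end{lemma}
\begin{proof}
We have $1\in\spn\beta$, and any two members contained in $\phi$ have a join contained in $\phi$. This gives (i). In (ii) we have $\psi<\kappa(\phi)\le\phi$, so $\kappa(\phi)=\phi$.

For (iii), we show by induction on $|\phi|$ that $I(\phi)\subseteq\spn\beta$. This is clear if $\phi\in I(\beta)$. Otherwise $\phi$ is a join of two shorter members $\lambda_1,\lambda_2$. Let $\psi\in I(\phi)$, and write $\phi=\eta[\psi]$. A copy of $\lambda_i$ either misses the block, or meets it in an interval of $\lambda_i$, whose pattern lies in $\spn\beta$ by induction. So $\eta[\kappa(\psi)]$ contains $\lambda_1$ and $\lambda_2$, and the minimality of $\phi$ gives $\psi=\kappa(\psi)$.
\end{proof}

The next lemma passes from a non-zero permutation to a shorter one. Weighted sums of \eqref{eq-mob} are also used in~\cite{BJKM,JKKT}, and the cancellation in the proof is an instance of Rota's closure theorem~\cite{Rota}.

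\begin{lemma}\label{lem-descent}
If $\pi=\gamma[\beta_1,\dots,\beta_k]$ is non-zero and $k\ge2$, then there is a non-zero $\nu<\pi$ with $\beta_1,\dots,\beta_k\in\spn\nu$.
\end{lemma}
\begin{proof}
For $\nu\le\pi$, put
\[
c(\nu)=\sum_{\psi_1\le\beta_1,\dots,\psi_k\le\beta_k}\ind{\nu\le\gamma[\psi_1,\dots,\psi_k]}\prod_{i=1}^k\mu[\psi_i,\beta_i].
\]
Each inflation here has length at least two, so \eqref{eq-mob} gives $\sum_\nu\mu[\nu]c(\nu)=0$. Since $c(\pi)=1$, some non-zero $\nu<\pi$ has $c(\nu)\ne0$.

Suppose that $\beta_i\notin\spn\nu$. Fix $\psi_j$ for all $j\ne i$, and let $g(\psi_i)$ be the indicator in the sum. A copy of $\nu$ meets the $i$-th block in an interval of $\nu$ or not at all. Hence $g(\psi)=g(\kappa(\psi))$, where $\kappa$ refers to $\spn\nu$. Define $h$ on $\spn\nu$ recursively, so that
\[
g(\psi)=\sum_{\lambda\in\spn\nu,\ \lambda\le\psi}h(\lambda)
\]
for $\psi\in\spn\nu$. Both sides depend only on $\kappa(\psi)$, so this holds for every $\psi$. As $\beta_i\notin\spn\nu$, the second identity in \eqref{eq-mob} gives $\sum_\psi\mu[\psi,\beta_i]g(\psi)=0$. Thus $c(\nu)=0$, a contradiction.
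\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm-main}]
Suppose that $F$ is not annihilating, and let $\pi$ be a shortest non-zero permutation with $F\subseteq\spn\pi$. Let $A$ consist of the members of $I(\pi)$ that are contained in some member of $F$. By locality, no shorter non-zero $\nu$ has $A\subseteq\spn\nu$.

If $\pi\in A$, we take $\beta=\pi$. So assume that $\pi\notin A$. Then $|\pi|\ge3$, since $|\pi|=2$ would give $A=\spn1$. If $\pi$ is neither sum nor skew decomposable, then Theorem~\ref{thm-simple} and Lemmas~\ref{lem-descent} and~\ref{lem-span}(iii) give a non-zero $\nu<\pi$ with $A\subseteq\spn\nu$, which is impossible.

By symmetry and Theorem~\ref{thm-sum}, we may therefore assume that $\pi$ is an interval of $1\oplus\alpha^k\oplus1$, where $\alpha\ne1$ is a non-zero, sum indecomposable, proper interval of $\pi$. Each member of $I(\pi)$ lies in $I(\alpha)$ or contains $\alpha$. As $A\not\subseteq I(\alpha)$, we have $\alpha\in A$.

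Let $\beta=1\oplus\alpha\oplus1$. By Lemma~\ref{lem-span}(iii), it suffices to show that $1\oplus\alpha^k\oplus1\in\spn\beta$ for all $k$. Suppose that this holds for some $k$. If we delete a point of $\alpha^{k+1}$, then a copy of $\alpha^k$ must use the $k$ intact summands. So $1\oplus\alpha^k$ survives only if the point was in the first summand, and $\alpha^k\oplus1$ only if it was in the last. Thus $\alpha^{k+1}$ is a join of these two members of $\spn\beta$.

Next, $1\oplus\alpha^{k+1}$ and $\alpha^{k+1}\oplus1$ both contain $1\oplus\alpha^k\oplus1$, whereas $\alpha^{k+1}$ does not. By Lemma~\ref{lem-span}(ii) both lie in $\spn\beta$, and so does their join $1\oplus\alpha^{k+1}\oplus1$.
\end{proof}

\subsection{Inflating a root}

Define the \emph{zigzags} by $\zeta_1=1$, with $\zeta_{r+1}=1\oplus\zeta_r$ for odd $r$ and $\zeta_{r+1}=1\ominus\zeta_r$ for even $r$. The first few are $1,12,312,1423$. The intervals of $\zeta_r$ are its single points and its suffixes, and $\mu[\zeta_r]=\pm1$ by Theorem~\ref{thm-sum}.

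\begin{lemma}\label{lem-zigzag}
If $\nu$ is non-zero, then $I(\nu)\cap[1,\zeta_r]$ is a chain. Hence $\zeta_r\in\spn\nu$ only if $\zeta_r\in I(\nu)$.
\end{lemma}
\begin{proof}
Every pattern of $\zeta_r$ is built from $1$ by the operations $\beta\mapsto1\oplus\beta$ and $\beta\mapsto1\ominus\beta$. For a member of $I(\nu)$ the operations must alternate, by Theorem~\ref{thm-known}. The same theorem shows that all these members, other than $1$, start with the same operation.
\end{proof}

For a rooted permutation $\eta$, let $U(\eta,\tau)$ be the set of permutations contained in $\eta[\tau]$ but in no $\eta[\beta]$ with $\beta<\tau$. For $\tau\ne1$, each of them has the form $\theta[\tau]$ with $\theta\preceq\eta$. The first case of the next lemma is closely related to a result of Marchant~\cite{Thesis}, who showed that $\mu[\eta[\tau]]$ is a multiple of $\mu[\tau]$ when the root is an extreme point.

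\begin{lemma}\label{lem-block}
If the root of $\eta$ is its first point, or if $\tau$ is a zigzag, then
\[
\sum_{\nu\in U(\eta,\tau)}\mu[\nu]=\mu[\tau]\,\ind{\eta=\bullet}.
\]
\end{lemma}
\begin{proof}
Let $\nu\le\eta[\tau]$ be non-zero. For each copy of $\nu$, take the pattern of its part in the block, counting an empty part as $1$. These patterns form a chain. In the first case this is because the parts are initial segments of $\nu$, and in the second it follows from Lemma~\ref{lem-zigzag}.

Let $\lambda$ be the least of these patterns. For $\beta\le\tau$, we have $\nu\le\eta[\beta]$ exactly when $\lambda\le\beta$. So
\[
\sum_{\beta\le\tau}\mu[\beta,\tau]\,\ind{\nu\le\eta[\beta]}=\ind{\lambda=\tau}=\ind{\nu\in U(\eta,\tau)}.
\]
Multiply by $\mu[\nu]$ and sum over $\nu$. By \eqref{eq-mob}, the left side becomes $\sum_\beta\mu[\beta,\tau]\,\ind{\eta[\beta]=1}$, as required.
\end{proof}

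We also need a rooted analogue of the result from~\cite{ST} quoted in the introduction.

\begin{lemma}\label{lem-rooted}
If $\delta$ has an interval of length at least two that avoids the root, then $\mu^\bullet[\bullet,\delta]=0$.
\end{lemma}
\begin{proof}
Contract the interval to a point, giving $\delta'\ne\bullet$. The values $\mu^\bullet[\bullet,\theta]$ sum to zero over $\theta\preceq\delta$, and also over $\theta\preceq\delta'$. Any $\theta$ that appears only in the first sum has an interval of length at least two avoiding the root. By induction, all such terms with $\theta\ne\delta$ vanish, so the term for $\delta$ does too.
\end{proof}

\subsection{Sufficiency}

We now show that a join of two existing intervals can be added as a new interval.

\begin{proposition}\label{prop-glue}
Let $\phi$ be a join of $\psi_1,\psi_2\in I(\alpha)$. Then there is a permutation $\pi$ with $\alpha,\phi\in I(\pi)$ and $\mu[\pi]=\pm\mu[\alpha]$.
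\end{proposition}
\begin{proof}
We may assume that $\alpha\ne1$. We first surround $\alpha$ by a frame, and then glue two copies of the result together in a cross.

\emph{The frame.} Starting from $\alpha$, apply $\beta\mapsto1\oplus\beta\oplus1$ and $\beta\mapsto1\ominus\beta\ominus1$ alternately, beginning with an operation that produces a seed over $\alpha$. Call the two points added in one step a \emph{layer}. Stop at a skew layer, after at least $2|\phi|+4$ steps, and call the result $\omega$. Put $\tau=1\oplus\omega$ and $m=|\tau|$.

By Theorem~\ref{thm-sum}, $\mu[\tau]=-\mu[\alpha]$, so we may assume that $\phi\notin I(\tau)$. As $\omega$ is sum indecomposable, the only proper interval of $\tau$ that contains the first point is that point alone.

For $i=1,2$, take an interval of $\alpha$ with pattern $\psi_i$, and extend it to an interval $P_i$ of $\tau$ that is maximal subject to its pattern being contained in $\phi$. Replace $\psi_i$ by the pattern of $P_i$. Then $\psi_i<\phi$, and $\phi$ is still a join of $\psi_1$ and $\psi_2$. At least $|\phi|+4$ layers miss $P_i$, so $\tau$ has at least $|\phi|+4$ points on each of the four sides of $P_i$.

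\emph{The cross.} In the plot of $\tau$, contract $P_i$ to a point and move this point to the origin. Let $Q_i$ be the set of the other points. Their coordinates are non-zero integers of absolute value less than $m$. Let $C$ be a copy of $\phi$ inside $(-1,1)^2$, and put
\[
V=C\cup\{(x,my):(x,y)\in Q_1\},\qquad H=C\cup\{(mx,y):(x,y)\in Q_2\}.
\]
Let $N$ and $S$ be the parts of $V$ above and below $C$. Let $W$ and $E$ be the parts of $H$ to the left and right of $C$. Each of these four \emph{arms} has at least $|\phi|+4$ points, and two opposite arms together have at most $m-1$. So the union of $C$ with one arm has at most $m-5$ points.

Let $t\in N$ be the highest point. Add a root $s$ to the left of all other points, with $t$ as the only point above it. Call the result $\delta$; see Figure~\ref{fig-cross}. Put $\pi=\delta[\tau]$, so that $\alpha,\phi\in I(\pi)$.

\begin{figure}[ht]
\centering
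\begin{tikzpicture}[scale=0.6]
\draw (-0.7,-2.6) rectangle (0.7,2.6);
\draw (-3.2,-0.7) rectangle (3.2,0.7);
\node at (0,0) {$C$};
\node at (0,1.35) {$N$};
\node at (0,-1.6) {$S$};
\node at (-1.9,0) {$W$};
\node at (1.9,0) {$E$};
\fill (-0.2,2.33) circle (2.5pt) node[right] {\small $t$};
\fill (-4,2.03) circle (2.5pt) node[left] {$s$};
\draw[dashed] (-4,2.03) -- (3.2,2.03);
\end{tikzpicture}
\caption{The rooted permutation $\delta$.}\label{fig-cross}
\end{figure}

\emph{Copies of $\tau$.} We claim that every copy of $\tau$ in $\delta$ consists either of $N\cup S$ and a copy of $\psi_1$ in $C$, or of $W\cup E$ and a copy of $\psi_2$ in $C$.

No copy uses $s$, since $s$ would be its first and lowest point. Let $p,q$ be the left and right points of the outermost layer of the copy of $\omega$. Suppose that they lie neither both in $V$ nor both in $H$. As $p$ is above $q$, the pair $(p,q)$ lies in $N\times E$ or $W\times S$. The two cases are alike, so consider the first.

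The copy of $\omega$ then lies in $N\cup C\cup E$. Its next layer is an increasing pair, and so cannot meet both $N$ and $E$. Therefore this layer and everything inside it lie in $N\cup C$ or in $C\cup E$. These are $m-3$ points, which is too many.

So the copy of $\omega$ lies in $V$ or in $H$. We treat $V$, as $H$ is similar. The copy has $m-1$ points, so it meets $S$, and hence the first point of $\tau$ also lies in $S$. The points of $\tau$ placed in $C$ form an interval $J$, which is non-empty because $|N\cup S|<m$. There are no more points of $\tau$ to the left of $J$ than to the left of $P_1$, and likewise on the right. So $J\supseteq P_1$, and maximality gives $J=P_1$. This proves the claim.

It follows that $\theta[\tau]\not\le\delta$ whenever $\theta\ne\bullet$ has its root first. Otherwise there would be a point to the right of a copy of $\tau$, lying above or below the whole copy. But nothing lies to the right of a copy in $H$. Only $E$ lies to the right of a copy in $V$, and $E$ is between $S$ and $N$ in height.

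\emph{The value of $\mu[\pi]$.} Let $\theta\preceq\eta\preceq\delta$. A copy of $\theta[\tau]$ in $\eta[\beta]$, with $\beta<\tau$, meets the block in a proper initial interval of $\tau$ or not at all. So it uses at most one point of the block. Thus $\theta[\tau]\notin U(\eta,\tau)$ exactly when $\theta[\tau]\le\eta$, that is, exactly when $\theta=\bullet$ and $\tau\le\eta$. The map $\theta\mapsto\theta[\tau]$ is injective, so Lemma~\ref{lem-block} gives
\[
\sum_{\theta\preceq\eta}\mu[\theta[\tau]]=\mu[\tau]\bigl(\ind{\eta=\bullet}+\ind{\tau\le\eta}\bigr).
\]
By \mob inversion and Lemma~\ref{lem-rooted},
\begin{equation}\label{eq-glue}
\mu[\pi]=\mu[\tau]\sum_{\eta\preceq\delta,\ \tau\le\eta}\mu^\bullet[\eta,\delta].
\end{equation}

Let $\eta_1$ be formed by $s$ and a copy of $\tau$ in $V$, and $\eta_2$ by $s$ and a copy in $H$. By the claim, the sum in \eqref{eq-glue} runs over $[\eta_1,\delta]\cup[\eta_2,\delta]$. Its restriction to either $[\eta_i,\delta]$ is zero.

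Suppose that $\eta$ lies in both of these sets. The root has a point above it in $\eta_1$, but not in $\eta_2$. So a rooted copy of $\eta$ in $\delta$ includes a copy of $\tau$ that uses $t$, and one that does not. It therefore includes all four arms, and copies of $\psi_1$ and $\psi_2$ in $C$. As $\phi$ is a join, $\eta=\delta$. By inclusion--exclusion the sum in \eqref{eq-glue} is $-1$, and so $\mu[\pi]=\mu[\alpha]$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm-main}]
The seed $\beta$ is non-zero, and $F$ is obtained from $I(\beta)$ by finitely many joins. Apply Proposition~\ref{prop-glue} to each join in turn. Each application keeps all the earlier intervals, so we end with a non-zero $\pi$ such that $F\subseteq I(\pi)$.
\end{proof}

\subsection{Minimal annihilating sets}

An annihilating set is \emph{minimal} if it stops being annihilating when any one member is replaced by its proper intervals. The following examples answer questions from~\cite{BJKM}. There are infinitely many minimal singletons not covered by Theorem~\ref{thm-known}, there are infinitely many minimal pairs, and there is a minimal triple.

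\begin{proposition}
For every even $r\ge4$, the following are minimal annihilating sets:
\[
\{12\ominus\zeta_r\},\qquad\{\zeta_{r+1},\ \zeta_{r-1}\oplus1\},\qquad\{12,\ 2413,\ 135264\}.
\]
\end{proposition}
\begin{proof}
In each case, suppose that the set lies in $\spn\beta$, where $\beta$ is a seed over $\alpha$ as in Theorem~\ref{thm-main}. If $j\ge3$ and $\zeta_j\in\spn\beta$, then $\zeta_j\in I(\beta)$ by Lemma~\ref{lem-zigzag}. Since $\zeta_j$ ends with neither its largest nor its smallest value, either $\zeta_j\in I(\alpha)$ or $\alpha=\zeta_{j-1}$.

Let $\phi=12\ominus\zeta_r$. Theorem~\ref{thm-sum} gives $\alpha\ne\phi$, so $\alpha$ is $\zeta_{r-1}$, $\zeta_r$ or $\zeta_{r+1}$. None of $\zeta_{r-1}\oplus1$, $\zeta_r\ominus1$ and $\zeta_{r+1}\oplus1$ is contained in $\phi$. So $I(\beta)\cap[1,\phi]$ is a chain of zigzags, contrary to locality. The set is minimal because the proper intervals of $\phi$ lie in $I(\zeta_r)$.

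For the pair, $\alpha$ is $\zeta_r$ or $\zeta_{r+1}$. The members of $I(\beta)$ of length at most $r$ are zigzags, so $\zeta_{r-1}\oplus1\notin\spn\beta$. The non-zero permutations $\zeta_{r+1}$ and $1\oplus\zeta_{r-1}\oplus1$ show minimality.

For the triple, $\alpha$ has an up-adjacency and $\alpha\le135264$. So $|\alpha|\le5$, and $\alpha$ avoids $321$. As $21\notin I(\beta)$, locality shows that $I(\beta)$ contains either $2413$, or both $231$ and $312$. If $|\alpha|\ge3$, then the same holds for $I(\alpha)$. This is impossible: intervals $2413$ and $12$ need six points, while intervals $231$ and $312$ either need six points or overlap to create $321$. So $\alpha=12$ and $\spn\beta\subseteq\spn{4231}$.

However, $1$ and $12$ are the only members of $\spn{4231}$ that begin with $1$. A shortest other one would be a join of two incomparable members. Neither could be $1$ or $12$, as these are comparable with every member. So neither could use the first point, which is absurd for a join. Thus $135264\notin\spn\beta$.

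Finally, the proper intervals of $135264$ are $1$ and $24153$. Applying Lemma~\ref{lem-span}(ii) from left to right in each list gives
\begin{gather*}
2413,\,3142,\,24153\in\spn{4231},\qquad 24153,\,135264\in\spn{13425},\\
2413,\,3142,\,24153,\,135264\in\spn{1324}.
\end{gather*}
Here $4231$, $13425$ and $1324$ are non-zero, and the first two have an up-adjacency. So the triple is minimal.
\end{proof}

\section{The proportion of strongly zero permutations}

Our aim in this section is to prove:

\begin{theorem}\label{thm-density}
$\displaystyle\lim_{n\to\infty}Z_{sz}(n)=(1-1/\e)^2$.
\end{theorem}

Let $\C=\spn{4231}$. As $4231$ is a seed over $12$, no member of $\C$ is strongly zero. We show that almost every permutation with no down-adjacency lies in $\C$, by building it one point at a time.

Let $S$ be a simple set of at least four points. An interval of $S+z$ meets $S$ in at most one point, or contains $S$. So if $S+z$ is not simple, there are two possibilities. Either $z$ forms an adjacency with a point of $S$, its \emph{twin}, or $z$ is a \emph{corner} of $S+z$, that is, extreme in both position and value.

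We call a simple permutation \emph{saturated} if it lies in $\C$, and so does every simple permutation that covers it.

\begin{lemma}\label{lem-base}
The permutation $351624$ is saturated.
\end{lemma}
\begin{proof}
In the list
\[
231,\ 312;\qquad2413,\ 3142;\qquad24153,\ 31524,\ 42513;\qquad351624,\ 241635,
\]
each permutation after the first group covers two from the preceding group. So all of them lie in $\C$.

Insert a point into $351624$, with $i$ points to its left and $j$ points below it. Of the $49$ choices, $24$ have a twin and four are corners. Both $\C$ and $351624$ are invariant under inversion and under rotation by a half-turn. These symmetries split the other $21$ choices into seven orbits, listed in Table~\ref{tab-base}. Each result contains a member of $\C$ that is not contained in $351624$; note that $351624$ avoids $321$. So Lemma~\ref{lem-span}(ii) applies.
\end{proof}

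\begin{table}[ht]
\[
\begin{array}{ccccc}
\toprule
(i,j)&\text{Orbit size}&\text{Result}&\text{Subsequence}&\text{Pattern}\\
\midrule
(0,1)&4&2461735&241735&241635\\
(0,4)&4&5361724&53614&42513\\
(0,5)&4&6351724&6351&4231\\
(1,1)&2&4261735&42613&42513\\
(2,2)&2&4631725&63725&42513\\
(2,3)&4&3641725&64725&42513\\
(3,3)&1&3614725&64725&42513\\
\bottomrule
\end{array}
\]
\caption{The simple permutations that cover $351624$, up to symmetry.}\label{tab-base}
\end{table}

The \emph{box} of a set of points is the least closed axis-parallel rectangle containing it. The next proof follows a chain of twins, in the spirit of Schmerl and Trotter's analysis of critically indecomposable structures~\cite{SchT}.

\begin{lemma}\label{lem-grow}
Let $S$ be saturated, and suppose that it includes a copy of $351624$ with the same box. If $z$ lies in this box and $S+z$ is simple, then $S+z$ is saturated.
\end{lemma}
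\begin{proof}
We first note that deleting one point of $S+z$ never creates a corner. Indeed, the four extreme points of $S+z$ are distinct, so one of them would be that corner. But each has at least two points on either side of it in the other coordinate.

We know that $S+z\in\C$. Let $T=S+z+y$ be simple, and put $v_0=y$ and $v_1=z$. Suppose that we have distinct points $v_0,\dots,v_i$ such that $T-v_{i-1}-v_i$ has the pattern of $S$, and that $T-v_i$ is not simple. Then $v_{i-1}$ is not a corner of $T-v_i$. For $i=1$ it would be a corner of $T$, and for $i\ge2$ it would be a corner of $S+z-v_i$. So $v_{i-1}$ has a twin $v_{i+1}$ in $T-v_i$, and $T-v_i-v_{i+1}$ again has the pattern of $S$.

As $T$ has no adjacency, $v_{i-1},v_i,v_{i+1}$ are consecutive in $T$, in this order, either in position or in value. No two points are consecutive in both coordinates, so the coordinate is the same for all $i$. The sequence therefore moves monotonically in that coordinate. Hence $v_{i+1}$ is a new point, and the process must stop. When it does, $T-v_i$ is simple and covers $S$, so it lies in $\C$.

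The patterns of $T-v_i$ and $T-y$ differ. Otherwise the isomorphism between them would shift the points between $v_i$ and $y$ by one position and fix the rest, so the points from $v_i$ to $y$ would form a monotone interval. Thus $T$ covers two members of $\C$, and $T\in\C$.
\end{proof}

\begin{lemma}\label{lem-random}
Choose a permutation $\gamma$ of length $n$ and a point $a$ of $\gamma$ uniformly at random. The probability that $\gamma$ is simple, but $\gamma$ and $\gamma_a[12]$ are not both in $\C$, tends to zero.
\end{lemma}
\begin{proof}
Scale the plot of $\gamma$ into the unit square. Fix $0<\epsilon<1/20$ and a positive integer $K$. A \emph{trimming} of $\gamma$ is obtained by deleting some points, each of which is among the $K$ nearest to some side of the square. With probability tending to one, the following hold.
\begin{enumerate}
\item[(A)] Every open axis-parallel rectangle in the square with sides at least $\epsilon$ contains a point of $\gamma$.
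\item[(B)] If $\gamma$ is simple, then so is every trimming.
\item[(C)] For $2\le w\le n/10$, no trimming has $w+2$ points that are consecutive in one coordinate, and covered by two runs of at most $2w+1$ consecutive points in the other.
\end{enumerate}
For (A), it suffices that every square of a fixed fine grid is occupied.

Every trimming arises from one of at most $2^{4K}$ fixed rules, which first delete specified positions and then specified values. Under each rule, every intermediate permutation is uniformly distributed. For a uniform permutation of length $n$, the expected number of proper intervals of length at least three is
\[
\sum_{j=3}^{n-1}(n-j+1)^2\Big/\binom nj=O(1/n).
\]
Deleting a point creates a new adjacency only if its two neighbours in one coordinate differ by at most two in the other. For a specified position or value this has probability $O(1/n)$. This gives (B).

For each rule and each coordinate, (C) fails with probability at most
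\[
\sum_{2\le w\le n/10}n^3\left(\frac{4w+2}{n-4K}\right)^{w+2}=o(1).
\]

\emph{A starting set.} With probability at least $1-40\epsilon-o(1)$, the point $a$ is at distance at least $10\epsilon$ from each side. In that case, choose $0=x_1<\dots<x_7=1$ and $0=y_1<\dots<y_7=1$, equally spaced on either side of $(x_4,y_4)=a$. These numbers describe a plot of $3614725$. We look for a point of $\gamma$ within $\epsilon$, in both coordinates, of each of its six points other than $a$.

Two of these are supplied by (A). For each of the four on the boundary, we look among the $K$ points nearest to the relevant side, and fail with probability $(1-2\epsilon)^K+o(1)$. If we succeed, we have a copy $B$ of $3614725$, with $a$ as its middle point, in which consecutive coordinates differ by at least $\epsilon$.

We may take $\epsilon$ small and then $K$ large. So it suffices to show that $\gamma,\gamma_a[12]\in\C$ whenever $\gamma$ is simple, (A)--(C) hold, and $B$ exists. Let $T$ be the set of points of $\gamma$ in the box of $B$. Every set between $T$ and $\gamma$ is a trimming, and so is simple.

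\emph{Filling the box.} We claim that if $S$ is simple and $B\subseteq S\subsetneq T$, then $S+z$ is simple for some $z\in T\setminus S$. If not, then each such $z$ has a twin in $S$. The lines through the points of $S$ cut the box into rows and columns. Let $w$ be the largest number of points of $T\setminus S$ in one row or column. As $T$ is simple, some other point of $T\setminus S$ separates $z$ from its twin, so $w\ge2$.

Suppose that $w$ is attained by the column between $u,u'\in S$; rows are treated in the same way. Every point in this column has $u$ or $u'$ as its twin, so it lies in one of the at most four rows bordering $u$ or $u'$. Applying (C) to these points together with $u$ and $u'$ shows that $w>n/10$. So the column is wider than $\epsilon$. One of the six rows of $B$ includes none of these four rows of $S$. It meets the column in an empty rectangle, contrary to (A). This proves the claim.

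Thus we can pass from $B-a$ to $B$, and then to $T$, through simple sets, adding one point at a time. By Lemmas~\ref{lem-base} and~\ref{lem-grow}, all these sets are saturated.

\emph{The remaining points.} We show by induction that $T\cup Y\in\C$ for each $Y\subseteq\gamma\setminus T$. For $|Y|\le1$ this holds because $T$ is saturated. For larger $Y$, deleting either of two points of $Y$ gives two members of $\C$, which differ as in the proof of Lemma~\ref{lem-grow}. So we have a chain of simple members of $\C$ from $B$ to $\gamma$, growing by one point at each step.

Finally, $B_a[12]$ contains $4231$ and $B$ does not, so $B_a[12]\in\C$. If $S'$ follows $S$ in the chain, then $S'_a[12]$ covers both $S'$ and $S_a[12]$. These differ, as only the first is simple. By induction, $\gamma_a[12]\in\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-density}]
Fix $k\ge0$. Consider pairs $(\gamma,A)$, where $\gamma$ is simple of length $n-k$ and $A$ is a set of $k$ of its points. By Theorem~\ref{thm-simple}, there are $(1+o(1))\,n!/(\e^2k!)$ such pairs. Inflating each point of $A$ by $12$ or $21$ gives a permutation of length $n$, and different choices give different permutations.

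By Lemma~\ref{lem-random}, almost all pairs have $\gamma\in\C$ and $\gamma_a[12]\in\C$ for every $a\in A$. For such a pair, inflating any subset of $A$ by $12$ gives a member of $\C$. This follows by induction, because an inflation at two or more points covers two distinct inflations at fewer points. So, for almost all pairs, the inflation of $A$ by up-adjacencies alone is not strongly zero. By symmetry, the same holds for down-adjacencies. Summing over any finite range of $k$ shows that
\[
\liminf_{n\to\infty}\bigl(1-Z_{sz}(n)\bigr)\ge\frac1{\e^2}\Bigl(1+\sum_{k\ge1}\frac2{k!}\Bigr)=1-\Bigl(1-\frac1\e\Bigr)^2.
\]
The matching bound is that of~\cite{BM,BJKM}. The other $2^k-2$ inflations have opposing adjacencies, and $\sum_{k\ge2}(2^k-2)/(\e^2k!)=(1-1/\e)^2$.
\end{proof}

\subsection{Extending Theorem~\ref{thm-density}}

We call $\phi$ a \emph{$\sigma$-annihilator} if $\mu[\sigma,\pi]=0$ whenever $\phi\in I(\pi)$. Families of these are given in~\cite{BM,BJKM}. For simple lower bounds, we show that they cannot have positive density.

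\begin{theorem}
If $\sigma$ is simple and $|\sigma|\ge4$, then the proportion of permutations of length $n$ that are $\sigma$-annihilators tends to zero.
\end{theorem}
\begin{proof}
In the first case of Lemma~\ref{lem-block}, the chain property holds for every $\nu$. So we may weight by $\mu[\sigma,\nu]$ in place of $\mu[\nu]$. As $\sigma$ is simple, we obtain
\[
\sum_{\nu\in U(\eta,\tau)}\mu[\sigma,\nu]=\mu[\sigma,\tau]\,\ind{\eta=\bullet}+\mu[\tau]\,\ind{\eta[1]=\sigma}.
\]
The last term vanishes if $\tau$ has opposing adjacencies. Lemma~\ref{lem-block} and Theorem~\ref{thm-sum} are the only facts about $\mu$ used in Proposition~\ref{prop-glue}. Hence, if $\alpha$ has opposing adjacencies, that construction also gives $\mu[\sigma,\pi]=\pm\mu[\sigma,\alpha]$.

Take $\alpha=\sigma[12,21,1,\dots,1]$. Exactly two permutations lie strictly between $\sigma$ and $\alpha$, so $\mu[\sigma,\alpha]=1$. Thus no member of $\spn\alpha$ is a $\sigma$-annihilator. This span contains $12$ and $21$, hence $132$, $213$, $231$ and $312$, and hence $4231$ and $1324$. So it includes both $\C$ and the reverse of $\C$.

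The induction in the proof of Theorem~\ref{thm-density} now shows that, for almost all pairs $(\gamma,A)$, all $2^k$ inflations lie in $\spn\alpha$. The result follows, since $\sum_{k\ge0}2^k/(\e^2k!)=1$.
\end{proof}

\section{The proportion of permutations with $\mu[\pi]\ne0$}

In this section we obtain an upper bound for $Z(n)$.

\begin{theorem}\label{thm-nonzero}
At least $(n-O(\sqrt n))!$ permutations of length $n$ have $\mu[\pi]=\pm1$. Hence $Z(n)\le1-n^{-O(\sqrt n)}$.
\end{theorem}

We need a large family of rooted permutations on which $\mu^\bullet$ can be computed.

\begin{lemma}\label{lem-cascade}
Suppose that the points of $\delta$ can be listed as $x_0,\dots,x_d$, starting with the root, so that for each $i\ge1$ the point $x_i$ is alone in its cell of the grid formed by the lines through $x_0,\dots,x_{i-1}$. Then $\mu^\bullet[\bullet,\delta]=(-1)^d$.
\end{lemma}
\begin{proof}
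Let $P_i$ be the poset of subsets of $\delta$ that include $x_0,\dots,x_i$, where isomorphism and containment are required to fix these points. Let $f_i$ be its \mob function from the least element. Then $f_0(\delta)=\mu^\bullet[\bullet,\delta]$ and $f_d(\delta)=1$.

An embedding that fixes $x_0,\dots,x_{i-1}$ preserves cells. So it fixes $x_i$, and sends no other point to $x_i$. Thus $P_i$ is the subposet of $P_{i-1}$ formed by the sets containing $x_i$. For $\theta\in P_i$, the other elements of $P_{i-1}$ below $\theta$ are exactly those at or below $\theta-x_i$. Therefore
\[
\sum_{\lambda\in P_i,\ \lambda\le\theta}f_{i-1}(\lambda)=-\ind{\theta=\{x_0,\dots,x_i\}},
\]
where the order is that of $P_i$. This shows that $f_{i-1}=-f_i$ on $P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonzero}]
Let $L$ be a large constant, let $n$ be large, and put
\[
k=\lceil\sqrt{2n}\,\rceil,\qquad\ell=\lceil L\sqrt n\,\rceil,\qquad m=2\ell+10,\qquad n'=n-m-2k-1.
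\]
Cut a permutation $\rho$ of length $n'$, from left to right, into strips $X_1,\dots,X_k$. Here $X_j$ has $j$ points until the points run out, so the last strips may be shorter or empty. Call $\rho$ \emph{good} if any two points in the same strip are separated in value by a point of an earlier strip, and $\rho$ has no increasing subsequence of length $\ell$.

Build a random $\rho$ from left to right. A point that follows $i$ others in $X_j$ has $\binom j2+i+1$ equally likely relative heights, and the separation condition forbids $2i$ of them. So, given the earlier strips, $X_j$ meets the condition with probability at least
\[
\prod_{i=0}^{j-1}\Bigl(1-\frac{2i}{\binom j2+i+1}\Bigr).
\]
This is positive for every $j$ and tends to $\e^{-2}$, so it exceeds some constant $c>0$. An increasing subsequence of length $\ell$ occurs with probability at most $\binom n\ell/\ell!\le(\e/L)^{2\ell}$, which is less than $c^k/2$ when $L$ is large. So there are at least $c^kn'!/2\ge(n'-k)!$ good permutations.

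Given a good $\rho$, form $\delta$ by adding a root $s$ and points $p$, $q_1,\dots,q_k$ and $r_1,\dots,r_k$. The order from left to right is
\[
p,\ s,\ r_1,X_1,q_1,\ r_2,X_2,q_2,\ \dots,\ r_k,X_k,q_k,
\]
and the order from top to bottom is
\[
q_2,r_1,\ q_3,r_2,\ \dots,\ q_k,r_{k-1},\ r_k,\ p,\ \rho,\ s,\ q_1.
\]
List the points as $s,p,q_1,r_1,q_2,r_2,\dots,q_k,r_k$, followed by the strips in order. This list satisfies Lemma~\ref{lem-cascade}, for the following reasons.
\begin{itemize}
\item The point $p$ is the only one to the left of $s$, and $q_1$ is the only one below $s$.
\item When its turn comes, $r_j$ is the only unlisted point above $p$ and to the left of $q_j$. Then $q_{j+1}$ is the only unlisted point above $r_j$.
\item A point of $X_j$ is separated from later strips by $q_j$, and from the rest of $X_j$ by earlier strips.
\end{itemize}
So $\mu^\bullet[\bullet,\delta]=\pm1$.

Let $\tau=\zeta_m$ and $\pi=\delta[\tau]$, so that $|\pi|=n$. The added points of $\delta$ are covered by five decreasing sequences, so $\delta$ has no increasing subsequence of length $\ell+5$. Hence $\tau\not\le\delta$.

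A copy of $\tau$ in $\pi$ therefore meets the block in an interval of length at least two, which must be a suffix of $\tau$. If this suffix were proper, then the first point of the copy would lie below and to the left of the block. There is no such point, so the block is the only copy of $\tau$ in $\pi$.

It follows that, for $\eta\preceq\delta$, the map $\theta\mapsto\theta[\tau]$ is a bijection from $\{\theta:\theta\preceq\eta\}$ to $U(\eta,\tau)$. Lemma~\ref{lem-block} and \mob inversion give
\[
\mu[\pi]=\mu[\tau]\,\mu^\bullet[\bullet,\delta]=\pm1.
\]
Different choices of $\rho$ give different $\pi$, and $n'-k=n-O(\sqrt n)$.
\end{proof}

\section{Concluding remarks}

\subsection{Several adjacencies of the same type}

Computations in~\cite{BM} show that, up to length $12$, most permutations with several adjacencies, all of the same type, have $\mu[\pi]=0$. This led to the suggestion in~\cite{BM,Thesis} that an analogue of the theorem on opposing adjacencies might cover many of them, and so raise the lower bound for $Z(n)$.

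The proof of Theorem~\ref{thm-density} shows that almost all such permutations occur as intervals of non-zero permutations. More generally, consider any sufficient condition for $\mu[\pi]=0$ that a permutation inherits from its intervals. Every permutation that satisfies it is strongly zero, so no such condition can give a constant larger than $(1-1/\e)^2$.

\subsection{The limit of $Z(n)$}

The values of $Z(n)$ computed in~\cite{BM} peak at $Z(10)=0.6040$, and fall to $Z(12)=0.6021$. Although these are far above $(1-1/\e)^2$, we expect zeros that are not forced by intervals to become rare.

\begin{conjecture}
$\displaystyle\lim_{n\to\infty}Z(n)=(1-1/\e)^2$.
\end{conjecture}

We have not proved this, nor even that $\limsup Z(n)<1$. The proof of Theorem~\ref{thm-nonzero} needs a block whose pattern occurs nowhere else. Ours has length of order $\sqrt n$, and a random permutation is very unlikely to have a proper interval that long.

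\end{document}
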